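\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ed}{ed}
\newcommand{\madim}{\mdim_{\mathrm A}}
\newcommand{\mldim}{\mdim_{\mathrm L}}
\newcommand{\mmdim}{\mdim_{\mathrm M}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Mean Assouad and lower spectra of sponge systems]{Mean Assouad and lower spectra of sponge systems, with applications to self-affine sets}
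\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 37B40, 37C45, 37B10}
\keywords{Mean Assouad spectrum, mean lower dimension, Bedford--McMullen sponges, topological conditional entropy}

\begin{document}

\begin{abstract}
Huo and \'Spiewak computed the mean Assouad dimension and spectrum of Bedford--McMullen carpet systems. We give a closed formula, valid for all $\theta\in(0,1)$, for sponge systems with any number of contraction rates. It holds more generally for sets invariant under the shift and a diagonal toral endomorphism, under a weak gluing property. Without gluing it is a sharp upper bound, and the conditional entropies and invariant measures no longer determine the answer. We also compute the mean lower dimension and spectrum of all sponge systems. As an application we obtain both spectra of Bedford--McMullen sponges in every dimension. Their Assouad spectrum is non-decreasing in $\R^3$ but can decrease in $\R^4$, and every Assouad spectrum of a Euclidean set is a uniform limit of spectra of sponges.
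\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Assouad and lower dimensions record the fastest and the slowest growth of covering numbers between two scales $\rho<r$. Tying the scales by $\rho=r^{1/\theta}$ gives the Assouad and lower spectra of Fraser and Yu \cite{FY18}. For planar Bedford--McMullen carpets the dimensions were found in \cite{Mac11,Fra14} and the spectra in \cite{FY18b}. For sponges the dimensions are due to Fraser and Howroyd \cite{FH17,How}. Huo \cite{Huo26} computed the spectra of sponges in $\R^3$. In higher dimensions his formulae cover those $\theta$ which lie below the smallest, or above the largest, of the ratios $\log m_i/\log m_j<1$ formed from the bases.

The Assouad spectrum of every Gatzouras--Lalley carpet is non-decreasing \cite{BFKR}. That of a general set need not be \cite{FY18}, and Rutar \cite{Rut24} determined all its possible forms. For other sets invariant under a diagonal toral endomorphism, see \cite{KP96} for the Hausdorff dimension, \cite{FJ,Jur23} for the box dimensions, and \cite{QWW} for the Assouad and lower dimensions of graph-directed carpets.

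Tsukamoto \cite{Tsu25} attached an infinite-dimensional \emph{carpet system} $X_\Omega$ to a subshift $\Omega$ of pairs of digits in bases $a>b$. He found its mean Hausdorff dimension and metric mean dimension; see \cite{Huo24,LL25} for sponge systems and amenable groups. Huo and \'Spiewak \cite{HS} then introduced the mean Assouad dimension and spectrum. Their main result \cite[Theorem 5.2]{HS} is that
\[
\madim X_\Omega=\frac{\htop(\Omega')}{\log b}+\frac{\htop(\Omega|\Omega')}{\log a},
\]
where $\Omega'$ is the projection of $\Omega$ to the base $b$ digits, together with a formula for the spectrum. They also defined the mean lower dimension and spectrum, but did not compute them.

\subsection{Results}
The theorem of \cite{HS} has two restrictions: there are two bases, and the digits at different scales are chosen independently. We allow any bases $m_1<\dots<m_d$, with multiplicities, and we replace independence by a weak property which we call approximate gluing. Let $h(q|p)$ be the topological conditional entropy of the digits in the first $q$ bases given those in the first $p$ bases. Theorem \ref{thm:main} states that for all $\theta\in(0,1)$
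\[
\madim^\theta X=\sum_{i=1}^d\frac{h(i|i-1)}{\log m_i}-\frac1{1-\theta}\sum_{i<j}\kappa_{ij}\Big(\frac1{\log m_j}-\frac{\theta}{\log m_i}\Big)_+ ,
\]
where $\kappa_{ij}$ is a second difference of $h$. The first sum is $\madim X$. For sponge systems we determine the covering rate at \emph{every} pair of scales up to a bounded error. We also find their mean lower dimension and spectrum (Theorem \ref{thm:lower}), which is new already for carpet systems.

One would like the formula to hold for all invariant sets. This is false. Theorem \ref{thm:general} gives upper and lower bounds with no assumption on the set. It also gives a family of systems, all with the same conditional entropies and invariant measures, whose mean Assouad dimensions fill the whole interval between these bounds.

The results are also new in finite dimension. Corollary \ref{cor:finite} completes the calculation of \cite{Huo26} for all dimensions and all $\theta$. The coefficients $\kappa_{ij}$ can be negative, and this leads to a sponge in $\R^4$ whose Assouad spectrum strictly decreases on an interval (Example \ref{ex:four}). We know of no earlier self-affine set with this property. In fact, Theorem \ref{thm:dense} shows that the spectra of Bedford--McMullen sponges are uniformly dense among all Assouad spectra of Euclidean sets.

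Contraction ratios which vary from digit to digit, as in Gatzouras--Lalley carpets, are not treated here.

\subsection{Organization of the paper}
Section \ref{sec:def} contains the definitions. In Section \ref{sec:main} we state and prove the dimension formulae. Section \ref{sec:shape} describes the attainable spectra. Section \ref{sec:general} deals with invariant sets without gluing.

\section{Mean dimensions, invariant sets and entropies}\label{sec:def}

\subsection{Mean Assouad and lower spectra}
Let $\sigma$ be a continuous self-map of a compact metric space $(X,\dd)$, and let $\dd_M(x,y)=\max_{0\le j<M}\dd(\sigma^jx,\sigma^jy)$. Write $B_M(x,r)$ for the closed $\dd_M$-ball, and $N_M(E,\rho)$ for the least number of open sets of $\dd_M$-diameter at most $\rho$ covering $E$. Following \cite[Section 2.3]{HS}, put
\begin{align*}
S(X,r,\rho)&=\lim_{M\to\infty}\frac1M\sup_{x\in X}\log N_M(B_M(x,r),\rho),\\
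\widehat S(X,r,\rho)&=\liminf_{M\to\infty}\frac1M\inf_{x\in X}\log N_M(B_M(x,r),\rho).
\end{align*}
The first limit exists by subadditivity.

The \textbf{mean Assouad dimension} $\madim X$ is the infimum of those $s>0$ for which $S(X,r,\rho)-s\log(r/\rho)$ is bounded above on $0<\rho<r$. The \textbf{mean lower dimension} $\mldim X$ is the supremum of those $s\ge0$ for which $\widehat S(X,r,\rho)-s\log(r/\rho)$ is bounded below on $0<\rho<r\le\diam X$. The \textbf{spectra} $\madim^\theta X$ and $\mldim^\theta X$ are defined in the same way, using only the pairs $\rho=r^{1/\theta}$ with $0<r<1$. The classical spectra $\dim_{\mathrm A}^\theta$ and $\dim_{\mathrm L}^\theta$ arise by taking $M=1$ instead of a limit.

All our spaces have diameter at most $1$. Hence only $r\le1$ matters, and we write
\[
r=e^{-v},\qquad \rho=e^{-u},\qquad 0\le v<u.
\]
The \textbf{metric mean dimension} is then $\mmdim X=\lim_{u\to\infty}S(X,1,e^{-u})/u$, if the limit exists.

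\subsection{Invariant sets and sponge systems}
Fix integer bases $2\le m_1<\dots<m_d$ and multiplicities $D_1,\dots,D_d\ge1$. Set
\[
D=\sum_iD_i,\quad A_i=\{0,\dots,m_i-1\}^{D_i},\quad A=A_1\times\dots\times A_d,\quad \tau_i=\frac1{\log m_i}.
\]
The components $a^1,\dots,a^d$ of a letter $a\in A$ are its \emph{blocks}. Constants in $O(1)$ depend only on the $m_i$ and $D_i$.

We consider arrays $\omega=(\omega_{n,k})\in A^{\N\times\N}$. The $k$-th \emph{row} is $(\omega_{n,k})_n$ and the $n$-th \emph{column} is $(\omega_{n,k})_k$. Let $\sigma$ and $T$ be the shifts in $n$ and in $k$. Define $\Pi\colon A^{\N\times\N}\to([0,1]^D)^\N$ by
\[
\Pi(\omega)_n=\Big(\sum_{k\ge1}\omega^i_{n,k}\,m_i^{-k}\Big)_{i=1}^d .
\]
The space $([0,1]^D)^\N$ carries the shift $\sigma$ and the metric
\[
\dd(x,y)=\sum_{n\ge1}2^{-n}\|x_n-y_n\|_\infty .
\]

A \textbf{subshift} of arrays is a non-empty closed set $\Sigma\subset A^{\N\times\N}$ with $\sigma\Sigma\subset\Sigma$ and $T\Sigma\subset\Sigma$. We study the system $(X_\Sigma,\sigma,\dd)$, where $X_\Sigma=\Pi(\Sigma)$. Modulo $1$, the map $T$ multiplies the $i$-th block of coordinates by $m_i$. Every non-empty closed subset of $(\R^D/\Z^D)^\N$ invariant under this endomorphism and the shift is the image of some $X_\Sigma$.

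Given a subshift $\Omega\subset A^\N$, let $\Sigma_\Omega$ consist of the arrays all of whose rows lie in $\Omega$. Then $X_\Omega=\Pi(\Sigma_\Omega)$ is a \textbf{Bedford--McMullen sponge system}. Carpet systems are the case $d=D=2$, $(m_1,m_2)=(b,a)$.

\subsection{Conditional entropies}
A pattern of width $M$ and height $\ell$ is \emph{legal} if it is the restriction of an element of $\Sigma$ to $[1,M]\times[1,\ell]$. For $0\le p\le q\le d$, let $F_{M,\ell}(q|p)$ be the largest size of a family of legal $M\times\ell$ patterns which all agree in the first $p$ blocks and are pairwise different in the first $q$ blocks. This number is submultiplicative in $M$ and in $\ell$. We can therefore define
\begin{equation}\label{eq:h}
h(q|p)=\lim_{\ell\to\infty}\lim_{M\to\infty}\frac{\log F_{M,\ell}(q|p)}{M\ell}=\inf_{M,\ell}\frac{\log F_{M,\ell}(q|p)}{M\ell}.
\end{equation}
The definition gives the following properties.
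\begin{enumerate}[(H1)]
\item $h(p|p)=0$, and $h(q|p)\le h(q'|p')$ whenever $p'\le p\le q\le q'$.
\item $h(q|p)\le h(q|j)+h(j|p)$ whenever $p\le j\le q$.
\item $h(i|i-1)\le\log|A_i|$.
\end{enumerate}

For $\Sigma=\Sigma_\Omega$ we have $F_{M,\ell}=F_{M,1}^\ell$. In this case $h(q|p)$ is the topological conditional entropy $\htop(\Omega_q|\Omega_p)$, where $\Omega_q$ is the projection of $\Omega$ to the first $q$ blocks; compare \cite[Lemma 5.6]{HS}. Indeed, $\htop(\Omega_q|\Omega_p)$ is the exponential growth rate of the largest number $c_M$ of prefixes of length $M$ in a fibre of $\Omega_q\to\Omega_p$, and $c_M\le F_{M,1}(q|p)$. Conversely, by compactness there is $L$ such that the words above any given word of length $M+L$ have at most $c_M$ prefixes of length $M$. So $F_{jM+L,1}(q|p)\le c_M^j|A|^L$ for all $j$.

\subsection{Approximate gluing}
For words $w,w'$ of equal length, let $\ed(w,w')$ be the least $t$ such that deleting $t$ letters from each makes them equal. This is a metric. For two patterns of the same size, let $\ed$ be the sum of the distances between corresponding columns. If $P,P'$ have the same width, $PP'$ denotes the rows of $P$ followed by the rows of $P'$.

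We call $\Sigma$ \textbf{approximately gluing} if for every $\eps>0$ there is $\ell_0$ with the following property. Whenever $P,P'$ are legal patterns of the same width $M$ and of total height $\ell\ge\ell_0$, some legal $M\times\ell$ pattern $Q$ satisfies
\[
\ed(PP',Q)\le\eps M\ell .
\]
This is modelled on the almost product property of \cite{PS07} and on the use of the edit metric in \cite{CTY17}.

Every $\Sigma_\Omega$ is approximately gluing, with $Q=PP'$. So is every subshift in which $P$ and $P'$ can be joined by $o(\ell)$ extra rows, uniformly in $M$: join them and keep the first $\ell$ rows. This includes block gluing subshifts, such as the hard-core shift, where adjacent entries cannot both be non-zero. A further example is the set of all arrays whose columns lie in a given irreducible sofic shift. There each column is glued separately.

\section{Mean Assouad and lower spectra of sponge systems}\label{sec:main}

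\subsection{Definitions and results}
For any real array $h=(h(q|p))_{0\le p\le q\le d}$ with $h(p|p)=0$, put
\begin{align}
\alpha_h&=\sum_{i=1}^d\tau_i\,h(i|i-1),\notag\\
\kappa_{ij}&=h(j|i)+h(j-1|i-1)-h(j|i-1)-h(j-1|i)\quad(1\le i<j\le d),\notag\\
\beta_h(v,u)&=(u-v)\alpha_h-\sum_{i<j}\kappa_{ij}\,(\tau_ju-\tau_iv)_+\quad(0\le v\le u),\label{eq:beta}\\
\Phi_h(\theta)&=\frac{\beta_h(\theta,1)}{1-\theta}\quad(0\le\theta<1).\notag
\end{align}

\begin{thm}\label{thm:main}
Let $\Sigma$ be approximately gluing, with conditional entropies $h$. Then $\mmdim X_\Sigma=\Phi_h(0)$,
\[
\madim X_\Sigma=\alpha_h,\qquad\text{and}\qquad \madim^\theta X_\Sigma=\Phi_h(\theta)\quad\text{for all }\theta\in(0,1).
\]
For a sponge system, moreover,
\begin{equation}\label{eq:twoscale}
S(X_\Omega,e^{-v},e^{-u})=\beta_h(v,u)+O(1)\qquad\text{for all }0\le v<u .
\end{equation}
\end{thm}

For a carpet system there is a single coefficient,
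\[
\kappa_{12}=\htop(\Omega')+\htop(\Omega|\Omega')-\htop(\Omega),
\]
and Theorem \ref{thm:main} reduces to \cite[Theorem 5.2]{HS}. The value of $\mmdim X_\Omega$ for sponge systems is known from \cite{Tsu25,Huo24}.

Now let $\Omega|_M$ be the set of prefixes of length $M$ of points of $\Omega$. Let $f_M(q|p)$ be the \emph{smallest} size of a fibre of the projection $\Omega_q|_M\to\Omega_p|_M$, and put $g_M(q|p)=\frac1M\log f_M(q|p)$.

\begin{thm}\label{thm:lower}
For every subshift $\Omega\subset A^\N$ with at least two points and every $\theta\in(0,1)$,
\[
\mldim X_\Omega=\liminf_{M\to\infty}\alpha_{g_M},\qquad \mldim^\theta X_\Omega=\liminf_{M\to\infty}\Phi_{g_M}(\theta).
\]
Moreover, for all $0\le v<u$,
\begin{equation}\label{eq:twoscalelower}
\widehat S(X_\Omega,e^{-v},e^{-u})=\liminf_{M\to\infty}\beta_{g_M}(v,u)+O(1).
\end{equation}
\end{thm}

For carpet systems $g_M(1|0)$ and $g_M(2|0)$ converge. So the formulae are those of Theorem \ref{thm:main}, with $\htop(\Omega|\Omega')$ replaced by $\liminf_M g_M(2|1)$.

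\begin{rem}
The distributional second derivative of $(1-\theta)\Phi_h(\theta)$ is $-\sum_{i<j}\kappa_{ij}\tau_i\,\delta_{\tau_j/\tau_i}$. By \cite[Proposition 3.1]{HS}, this signed measure is invariant under bi-Lipschitz conjugacies between the systems of Theorem \ref{thm:main}.
\end{rem}

\subsection{Preparations for the proofs}
For $u\ge0$ and $s>0$ put
\[
k_i(u)=\lfloor\tau_iu\rfloor,\qquad \nu_u(s)=\#\{i:\ s\le\tau_iu\}.
\]
Then $e^{-u}\le m_i^{-k_i(u)}<m_ie^{-u}$. The \textbf{$(M,u)$-address} of an array $\omega$ is the collection of entries $\omega^i_{n,k}$ with $n\le M$ and $k\le k_i(u)$. In row $k$ it records the first $\nu_u(k)$ blocks. Addresses label the approximate cubes used in \cite{KP96,FH17,HS}.

The next lemma removes the need to distinguish the possible orderings of the numbers $k_i(v)$ and $k_j(u)$.

\begin{lem}\label{lem:integral}
For every array $h$ with $h(p|p)=0$,
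\begin{equation}\label{eq:integral}
\beta_h(v,u)=\int_0^\infty h\big(\nu_u(s)\,|\,\nu_v(s)\big)\,ds .
\end{equation}
Furthermore:
\begin{enumerate}[(i)]
\item There is $\theta_*<1$, independent of $h$, such that $\beta_h(v,u)=(u-v)\alpha_h$ whenever $v\ge\theta_*u$.
\item If $h$ satisfies \textup{(H2)}, then $\beta_h(v,u)\le(u-v)\alpha_h$. If $h$ satisfies the reverse of \textup{(H2)}, the reverse inequality holds.
\item If $0\le h\le\log|A|$, then $\beta_h$ is Lipschitz with constant $O(1)$, and $\sum_{k\ge1}h(\nu_u(k)|\nu_v(k))=\beta_h(v,u)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
h(q|p)=\sum_{p<i\le q}h(i|i-1)-\sum_{p<i<j\le q}\kappa_{ij}.
\]
Indeed, the two sides agree for $q-p\le1$ and have the same second differences $\kappa_{ij}$, so they agree by induction on $q-p$. For $i\le j$, the set of $s$ with $\nu_v(s)<i$ and $j\le\nu_u(s)$ is the interval $(\tau_iv,\tau_ju]$. Integrating gives \eqref{eq:integral}.

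For (i), take $\theta_*<1$ at least as large as all $\tau_{i+1}/\tau_i$. For (ii), compare $h(q|p)$ with $\sum_{p<i\le q}h(i|i-1)$ under the integral. For (iii), the $\kappa_{ij}$ are bounded, and the integrand is a bounded step function with at most $2d$ jumps.
\end{proof}

\begin{lem}\label{lem:geom}
Let $u\ge0$ and $c_0=\log(4m_d)$. Choose $L=L(u)\in\N$ with $2^{-L}\le e^{-u}/4$.
\begin{enumerate}[(i)]
\item Arrays with the same $(M+L,u+c_0)$-address have images at $\dd_M$-distance at most $e^{-u}/2$.
\item The arrays whose images lie in a given $\dd_M$-ball of radius $e^{-u}$ have at most $6^{DM}$ different $(M,u)$-addresses.
\item An $(M,u)$-address extends to at most $C(u)e^{O(1)M}$ different $(M+L,u+c_0)$-addresses, where $C(u)$ does not depend on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:metric}
\tfrac12\max_{n\le M}\|x_n-y_n\|_\infty\le\dd_M(x,y)\le\max_{n\le M+L}\|x_n-y_n\|_\infty+2^{-L}.
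\end{equation}
Since $m_i^{-k_i(u+c_0)}<e^{-u}/4$, the second inequality gives (i). In (ii), each of the first $DM$ real coordinates is confined to an interval of length $4e^{-u}$. Such an interval meets at most $6$ closed grid intervals of length $m_i^{-k_i(u)}$. In (iii), the number of extensions is at most $|A|^{M(\tau_1c_0+1)+Lk_1(u+c_0)}$.
\end{proof}

Let $C_M(v,u)$ be the largest number of $(M,u)$-addresses of elements of $\Sigma$ which share an $(M,v)$-address. It is submultiplicative in $M$. Put $c(v,u)=\lim_M\frac1M\log C_M(v,u)$.

\begin{prop}\label{prop:symbolic}
For every subshift $\Sigma$ and all $0\le v<u$,
\[
S(X_\Sigma,e^{-v},e^{-u})=c(v,u)+O(1).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:geom}(ii), the elements of $\Sigma$ mapped into $B_M(x,e^{-v})$ have at most $6^{DM}C_M(v,u)$ different $(M,u)$-addresses. By (iii) and (i), the ball is covered by $C(u)e^{O(1)M}C_M(v,u)$ sets of diameter at most $e^{-u}/2$. These can be enlarged to open sets of diameter at most $e^{-u}$.

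Conversely, take $C_M(v,u)$ elements of $\Sigma$ with a common $(M,v)$-address and distinct $(M,u)$-addresses. By (iii), a proportion of at least $C(v)^{-1}e^{-O(1)M}$ of them share an $(M+L(v),v+c_0)$-address. By (i), their images lie in one ball $B_M(x,e^{-v})$ with $x\in X_\Sigma$. By (ii), a set of diameter at most $e^{-u}$ contains the images of at most $6^{DM}$ of them. In both estimates, take logarithms, divide by $M$ and let $M\to\infty$.
\end{proof}

\subsection{Calculation of the mean Assouad spectrum: upper bound}

\begin{prop}\label{prop:upper}
For every subshift $\Sigma$ and every $\eps>0$ there is $C_\eps$ such that
\[
c(v,u)\le\beta_h(v,u)+\eps(u-v)+C_\eps\qquad\text{for all }0\le v<u .
\]
If $\Sigma=\Sigma_\Omega$, then $c(v,u)=\beta_h(v,u)+O(1)$.
\end{prop}

\begin{proof}
For $p<q$, the rows $k$ with $(\nu_v(k),\nu_u(k))=(p,q)$ form an interval. Let $\ell_{pq}$ be their number. They lie in $(\tau_qv,\tau_qu]$, so $\ell_{pq}\le\tau_1(u-v)+1$. In these rows the $(M,v)$-address fixes the first $p$ blocks, and the $(M,u)$-address records the first $q$ blocks. In all other rows the two addresses record the same entries. By $T$-invariance,
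\begin{equation}\label{eq:product}
C_M(v,u)\le\prod_{p<q}F_{M,\ell_{pq}}(q|p),
\end{equation}
where $F_{M,0}=1$. By \eqref{eq:h}, for every $\eps'>0$ there is $C'$ such that
\[
\lim_M\frac1M\log F_{M,\ell}(q|p)\le\ell\,(h(q|p)+\eps')+C'\qquad\text{for all }\ell .
\]
The first assertion now follows from Lemma \ref{lem:integral}(iii).

If $\Sigma=\Sigma_\Omega$, the rows can be chosen independently. Then \eqref{eq:product} is an equality, and $\lim_M\frac1M\log F_{M,\ell}(q|p)=\ell\,h(q|p)$.
\end{proof}

Propositions \ref{prop:symbolic} and \ref{prop:upper} prove \eqref{eq:twoscale}. Together with Lemma \ref{lem:integral}(ii) and the identity $\beta_h(\theta u,u)=(1-\theta)u\,\Phi_h(\theta)$, they also give, for \emph{every} subshift $\Sigma$,
\begin{equation}\label{eq:upper}
\madim^\theta X_\Sigma\le\Phi_h(\theta),\qquad \madim X_\Sigma\le\alpha_h .
\end{equation}

\subsection{Calculation of the mean Assouad spectrum: lower bound}

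\begin{prop}\label{prop:glue}
If $\Sigma$ is approximately gluing and $\theta\in[0,1)$, then
\[
\liminf_{u\to\infty}\frac{c(\theta u,u)}{u}\ge\beta_h(\theta,1).
\]
\end{prop}

\begin{proof}
Fix $0<\eps<1/(4d)$, and let $\ell_0$ be given by the gluing property. Take $u$ so large that $\ell=k_1(u)\ge\ell_0/\eps$, and put $v=\theta u$.

\emph{Step 1: stacking.} Split the rows $1,\dots,\ell$ into at most $2d$ intervals on which $(\nu_v(k),\nu_u(k))$ is constant. For an interval of height $\ell'$ with value $(p,q)$, choose a family of legal patterns realizing $F_{M,\ell'}(q|p)$. By \eqref{eq:h} it has at least $e^{M\ell'h(q|p)}$ members. Stack one member of each family, in the order of the intervals. The resulting set $\mathcal P$ of $M\times\ell$ patterns satisfies
\[
\log|\mathcal P|\ge M(\beta_h(v,u)-O(1)).
\]
Its members share their $(M,v)$-address and have distinct $(M,u)$-addresses, but they need not be legal.

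\emph{Step 2: repairing.} Given $P\in\mathcal P$, attach its pieces one at a time, each time replacing the result by a legal pattern of the same size. Each replacement costs at most $\eps M\ell$ in the metric $\ed$. This follows from gluing if the current height is at least $\ell_0$. Otherwise any legal pattern will do, since $M\ell_0\le\eps M\ell$. We obtain a legal $Q(P)$ with
\[
\ed(P,Q(P))\le\eta M\ell,\qquad \eta=2d\eps<\tfrac12 .
\]

\emph{Step 3: comparing addresses.} Projecting two words to one block does not increase $\ed$. Neither does cutting both words to the same length. To see this, view a common subsequence as an order-preserving matching. Then in at least one of the two prefixes, all matched letters have their partners in the other prefix.

An address consists of $dM$ such projected prefixes and has at most $dM\ell$ letters. So, at either scale $v$ or $u$, the addresses of $P$ and $Q(P)$ are at total distance at most $\eta dM\ell$. An address within this distance of a given one is specified by the deleted positions, the inserted positions and the inserted letters. Hence there are at most $e^{\delta M\ell}$ such addresses, where
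\[
\delta=d\big(-2\eta\log\eta-2(1-\eta)\log(1-\eta)+\eta\log|A|\big).
\]

It follows that the patterns $Q(P)$ have at most $e^{\delta M\ell}$ different $(M,v)$-addresses, and at least $e^{-\delta M\ell}|\mathcal P|$ different $(M,u)$-addresses. Thus $C_M(v,u)\ge e^{-2\delta M\ell}|\mathcal P|$, and
\[
c(\theta u,u)\ge u\,\beta_h(\theta,1)-2\delta\tau_1u-O(1).
\]
Finally, $\delta\to0$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:symbolic}, \ref{prop:upper} and \ref{prop:glue},
\[
S(X_\Sigma,e^{-\theta u},e^{-u})=(1-\theta)u\,\Phi_h(\theta)+o(u)\qquad\text{for each }\theta\in[0,1).
\]
With \eqref{eq:upper}, this gives the spectrum. The case $\theta=0$ gives $\mmdim X_\Sigma$. For $\theta$ close to $1$, Lemma \ref{lem:integral}(i) yields $\madim X_\Sigma\ge\madim^\theta X_\Sigma=\alpha_h$. The opposite inequality is in \eqref{eq:upper}, and \eqref{eq:twoscale} was proved above.
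\end{proof}

\subsection{Calculation of the mean lower dimension and spectrum}
A ball may meet exponentially many approximate cubes, and a thin cube may have thick neighbours. For planar carpets one moves the centre away from the boundary of its cube, as in \cite{Fra14}. Here this must be done in all $M$ columns at once, using a number of rows which does not depend on $M$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $G_M(v,u)=\prod_{k\ge1}f_M(\nu_u(k)|\nu_v(k))$. By Lemma \ref{lem:integral}(iii),
\begin{equation}\label{eq:G}
\tfrac1M\log G_M(v,u)=\beta_{g_M}(v,u)+O(1),
\end{equation}
and a bounded change of $v$ changes the right side by $O(1)$. We first prove \eqref{eq:twoscalelower}.

\emph{Lower bound.} We may assume $u\ge v+c_0$, since otherwise $\beta_{g_M}(v,u)=O(1)$. Let $\omega\in\Sigma_\Omega$ and $L=L(v)$. Consider the elements of $\Sigma_\Omega$ with the same $(M+L,v+c_0)$-address as $\omega$. By Lemma \ref{lem:geom}(i), they are mapped into $B_M(\Pi\omega,e^{-v})$. As the rows are independent, they have at least $G_{M+L}(v+c_0,u)$ different $(M+L,u)$-addresses. Discarding $L$ columns and using Lemma \ref{lem:geom}(ii), we get
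\[
N_M\big(B_M(\Pi\omega,e^{-v}),e^{-u}\big)\ge6^{-DM}|A|^{-Lk_1(u)}\,G_{M+L}(v+c_0,u).
\]
Since $L$ does not depend on $M$, \eqref{eq:G} gives the lower bound in \eqref{eq:twoscalelower}.

\emph{Upper bound.} Fix $M$ and let $J=d^2$. Choose $w_1,\dots,w_J\in\Omega$ such that, for each $p<q$, the minimum defining $f_M(q|p)$ is attained over the projection of some $w_j$. Put $v'=(v-\log(3m_d^J))_+$.

Call row $k$ \emph{special} if $k_i(v')<k\le k_i(v')+J$ for some $i$. Define $\omega\in\Sigma_\Omega$ as follows. A special row $k$ is $w_j$ with $j\equiv k\pmod J$. Any other row $k$ is a $w_j$ which attains the minimum $f_M(\nu_u(k)|\nu_{v'}(k))$.

We claim that every $\omega'\in\Sigma_\Omega$ with $\dd_M(\Pi\omega,\Pi\omega')\le e^{-v}$ has the same $(M,v')$-address as $\omega$. This is trivial if $v'=0$, so let $v'>0$. Fix a column $n\le M$ and a real coordinate with base $m=m_i$. Let $z,z'$ be its values for $\Pi\omega,\Pi\omega'$, and put $l=k_i(v')$. By \eqref{eq:metric},
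\[
|z-z'|\le2e^{-v}<m^{-l-J}.
\]
Let $I$ be the closed grid interval of length $m^{-l}$ given by the first $l$ digits of $\omega$ in this coordinate. If the next $J$ digits are not all $0$, then $z\ge\min I+m^{-l-J}$, so $z'>\min I$. If they are all $0$, then every $w_j$ has the digit $0$ in this coordinate, because these $J$ rows run through $w_1,\dots,w_J$. As all rows of $\omega$ are among the $w_j$, we then have $\min I=0$. Symmetrically, either $z'<\max I$ or $\max I=1$. So $I$ is the only grid interval of length $m^{-l}$ in $[0,1]$ which contains $z'$. This proves the claim.

There are at most $dJ$ special rows. Hence the arrays $\omega'$ in the claim have at most $|A|^{dJM}G_M(v',u)$ different $(M,u)$-addresses. Lemma \ref{lem:geom}(iii) and (i) now give
\[
N_M\big(B_M(\Pi\omega,e^{-v}),e^{-u}\big)\le C(u)e^{O(1)M}G_M(v',u).
\]
By \eqref{eq:G}, this completes the proof of \eqref{eq:twoscalelower}.

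The formula for the spectrum follows by taking $v=\theta u$. Next, $f_M(q|p)\ge f_M(q|j)f_M(j|p)$ for $p\le j\le q$. By Lemma \ref{lem:integral}, $\beta_{g_M}(v,u)\ge(u-v)\alpha_{g_M}$, with equality when $v\ge\theta_*u$. Since $\diam X_\Omega>0$, this gives the formula for $\mldim X_\Omega$.
\end{proof}

\subsection{Relations with finite-dimensional sponges}
A non-empty digit set $\D\subset A$ defines the self-affine Bedford--McMullen sponge
\[
K=\Big\{\Big(\sum_{k\ge1}a_k^i\,m_i^{-k}\Big)_{i=1}^d:\ a_k\in\D\text{ for all }k\Big\}\subset[0,1]^D .
\]
Let $\D_q$ be the projection of $\D$ to the first $q$ blocks. Let $e^{h(q|p)}$ and $e^{g(q|p)}$ be the largest and the smallest size of a fibre of $\D_q\to\D_p$. For $\Omega=\D^\N$ we have $X_\Omega=K^\N$, the array $h$ agrees with \eqref{eq:h}, and $g_M=g$ for all $M$.

\begin{cor}\label{cor:finite}
For every Bedford--McMullen sponge $K$ and all $\theta\in(0,1)$,
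\[
\dim_{\mathrm A}^\theta K=\Phi_h(\theta),\qquad \dim_{\mathrm L}^\theta K=\Phi_g(\theta).
\]
\end{cor}

\begin{proof}
Points of $K$ are coded by a single column. For the maximum metric on $K$, Lemma \ref{lem:geom} holds with $M=1$, $L=0$ and $C(u)=1$. The proofs of Proposition \ref{prop:symbolic}, of equality in \eqref{eq:product}, and of the two bounds in \eqref{eq:twoscalelower} all work at a fixed $M$. With $M=1$, they show that the logarithm of the $e^{-u}$-covering number of a ball of radius $e^{-v}$ in $K$ has supremum $\beta_h(v,u)+O(1)$ and infimum $\beta_g(v,u)+O(1)$.
\end{proof}

\section{Examples and attainable spectra}\label{sec:shape}

\subsection{Monotonicity}
Away from the points $\tau_j/\tau_i$, formula \eqref{eq:beta} gives
\begin{equation}\label{eq:derivative}
(1-\theta)^2\,\Phi_h'(\theta)=\sum_{i<j:\ \theta<\tau_j/\tau_i}\kappa_{ij}(\tau_i-\tau_j).
\end{equation}

\begin{prop}
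If $d\le3$ and $h$ satisfies \textup{(H2)}, then $\Phi_h$ is non-decreasing. In particular, every Bedford--McMullen sponge in $\R^3$ has a non-decreasing Assouad spectrum.
\end{prop}

\begin{proof}
By (H2), $\kappa_{i,i+1}\ge0$. So \eqref{eq:derivative} is non-negative unless the pair $(1,3)$ occurs in the sum. In that case all three pairs occur, and the sum equals
\[
(\kappa_{12}+\kappa_{13})(\tau_1-\tau_2)+(\kappa_{23}+\kappa_{13})(\tau_2-\tau_3).
\]
Here $\kappa_{12}+\kappa_{13}=h(1|0)+h(3|1)-h(3|0)$ and $\kappa_{23}+\kappa_{13}=h(2|0)+h(3|2)-h(3|0)$. Both are non-negative by (H2).
\end{proof}

\begin{example}\label{ex:four}
Take the bases $3,4,5,6$, each with multiplicity one, and the eight digits
\[
\D=\{(0,a,0,b):a,b\in\{0,1\}\}\cup\{(a,0,b,0):a\in\{1,2\},\ b\in\{0,1\}\}.
\]
The largest fibre sizes $e^{h(q|p)}$ are
\[
\begin{array}{c|cccc}
 &q=1&q=2&q=3&q=4\\ \hline
p=0&3&4&6&8\\
p=1& &2&2&4\\
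p=2& & &2&2\\
p=3& & & &2
\end{array}
\]
Hence $\kappa_{12}=\kappa_{14}=-\kappa_{13}=\log\frac32$ and $\kappa_{23}=\kappa_{34}=-\kappa_{24}=\log2$. The two smallest ratios $\tau_j/\tau_i$ are $\log3/\log6$ and $\log3/\log5$. Between them, all pairs except $(1,4)$ occur in \eqref{eq:derivative}, so
\[
(1-\theta)^2\,\Phi_h'(\theta)=-(\tau_2-\tau_3)\log\tfrac32<0 .
\]
Thus the Assouad spectrum of this sponge $K\subset\R^4$ is strictly decreasing on $[\log3/\log6,\ \log3/\log5]$. So is the mean Assouad spectrum of the sponge system $K^\N$.
\end{example}

\subsection{Attainable entropies}
The next proposition shows that, on a fixed grid, the spectra in Theorem \ref{thm:main} are exactly the functions $\Phi_h$ with $h$ satisfying (H1)--(H3). We use the fact that every number in $[0,\log|A_i|]$ is the entropy of a subshift of $A_i^\N$ containing $0^\infty$, for instance a beta-shift or $\{0^\infty\}$.

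\begin{prop}\label{prop:realize}
Every array $h$ satisfying \textup{(H1)--(H3)} is the array of conditional entropies of a sponge system.
\end{prop}

\begin{proof}
For $0\le j<d$, define $x^j_i=h(i|j)-h(i-1|j)$ if $i>j$, and $x^j_i=0$ if $i\le j$. Then (H1) and (H2) give
\begin{equation}\label{eq:max}
0\le x^j_i\le h(i|i-1),\qquad h(q|p)=\max_j\sum_{p<i\le q}x^j_i .
\end{equation}
Indeed, let $p<q$. For $j\le p$ the sum is $h(q|j)-h(p|j)\le h(q|p)$, with equality for $j=p$. For $p<j<q$ it is $h(q|j)\le h(q|p)$. For $j\ge q$ it is $0$.

By (H3) there are subshifts $Z^j_i\subset A_i^\N$ of entropy $x^j_i$. Put
\[
\Omega=\bigcup_j\big(Z^j_1\times\dots\times Z^j_d\big).
\]
The largest fibre size for a union lies between the maximum and the sum of the largest fibre sizes for its parts. By \eqref{eq:max}, $\Omega$ has conditional entropies $h$.
\end{proof}

\subsection{Density of the spectra of sponges}
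Let $\mathcal A$ be the class of bounded functions $\varphi\colon(0,1)\to[0,\infty)$ such that
\begin{equation}\label{eq:rutar}
0\le(1-\theta')\varphi(\theta')-(1-\theta)\varphi(\theta)\le(\theta-\theta')\,\varphi(\theta'/\theta)\qquad(0<\theta'<\theta<1).
\end{equation}
Rutar \cite[Theorem A and Section 2.2]{Rut24} proved that $\mathcal A$ is exactly the class of Assouad spectra of subsets of Euclidean spaces, and that its members are uniformly continuous.

\begin{thm}\label{thm:dense}
The uniform closure of the set of Assouad spectra of Bedford--McMullen sponges, of all dimensions, is $\mathcal A$. The same holds for the mean Assouad spectra of sponge systems.
\end{thm}

\begin{proof}
By \eqref{eq:integral}, (H1) and (H2), we have
\[
0\le\beta_h(\theta',1)-\beta_h(\theta,1)\le\beta_h(\theta',\theta)\qquad(0<\theta'<\theta<1).
\]
As $\beta_h$ is homogeneous and $\Phi_h\le\alpha_h$, this says that $\Phi_h\in\mathcal A$. The class $\mathcal A$ is closed under uniform limits. Since $K$ and $K^\N$ have the same spectrum, it remains to approximate a given $\varphi\in\mathcal A$ by spectra of sponges.

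Let $B=\sup\varphi$ and $\psi(\theta)=(1-\theta)\varphi(\theta)$, with $\psi(1)=0$. By \eqref{eq:rutar}, $\psi$ is non-increasing and $B$-Lipschitz. Moreover, $\gamma(v,u)=u\,\psi(v/u)$ is non-increasing in $v$ and non-decreasing in $u$, and it satisfies $\gamma(v,u)\le\gamma(v,w)+\gamma(w,u)$ for $0<v\le w\le u$.

\emph{Step 1: real parameters.} Formulae \eqref{eq:beta} and \eqref{eq:integral} make sense, and agree, for any reals $\tau_1>\dots>\tau_d>0$. Fix $\lambda\in(0,1)$ and an integer $d>B$, and put
\[
\tau_i=\lambda^i,\qquad h(q|p)=\frac{\gamma(\lambda^{-p},\lambda^{-q})}{d(1-\lambda)}=\frac{\lambda^{-q}\,\psi(\lambda^{q-p})}{d(1-\lambda)} .
\]
Then $h$ satisfies (H1) and (H2), and $\tau_i\,h(i|i-1)=\varphi(\lambda)/d\le1$.

Let $k\ge1$. We evaluate \eqref{eq:integral} at $(v,u)=(\lambda^k,1)$. The integrand vanishes for $s>\lambda$. On $(\lambda^{j+1},\lambda^j]$, $j\ge1$, it is $h(q|p)$ with
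\[
q=\min(j,d),\qquad p=\min((j-k)_+,d).
\]
For $j\le d$ this interval contributes $\frac1d\psi(\lambda^{\min(j,k)})$. If $j<k$, then
\[
0\le\psi(\lambda^k)-\psi(\lambda^j)\le B(\lambda^j-\lambda^k)\le B\lambda^j(1-\lambda^k).
\]
For $j>d$ we have $q-p\le k$. So the contribution lies between $0$ and
\[
\tfrac1d\lambda^{j-d}\psi(\lambda^k)\le\tfrac Bd\lambda^{j-d}(1-\lambda^k).
\]
Summing over $j$ and dividing by $1-\lambda^k$, we obtain
\[
|\Phi_h(\lambda^k)-\varphi(\lambda^k)|\le\frac{2B}{d(1-\lambda)}\qquad\text{for all }k\ge1 .
\]
All ratios $\tau_j/\tau_i$ are powers of $\lambda$. By \eqref{eq:derivative}, $\Phi_h$ is monotone on each $[\lambda^{k+1},\lambda^k]$ and constant on $[\lambda,1)$. These intervals have length at most $1-\lambda$. Therefore
\[
\sup|\Phi_h-\varphi|\le\frac{2B}{d(1-\lambda)}+\sup_{|\theta-\theta'|\le1-\lambda}|\varphi(\theta)-\varphi(\theta')| .
\]
This is as small as we like if we first take $\lambda$ close to $1$ and then $d$ large.

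\emph{Step 2: integer bases.} Define $x^j_i$ from $h$ as in the proof of Proposition \ref{prop:realize}. Then \eqref{eq:max} holds, and $x^j_i\le1/\tau_i$. For large $R$ take $D_i=1$ and
\[
m_i=\lceil e^{R/\tau_i}\rceil,\qquad \D=\bigcup_{j=0}^{d-1}\ \prod_{i=1}^d\big\{0,\dots,\lceil e^{Rx^j_i}\rceil-1\big\}.
\]
Let $\tau^R_i=1/\log m_i$, and let $h^R$ be the array of logarithms of the largest fibre sizes of $\D$. As $R\to\infty$, we have $R\tau^R_i\to\tau_i$, and \eqref{eq:max} gives $h^R/R\to h$.

The function $\Phi$ is unchanged when $(\tau^R,h^R)$ is replaced by $(R\tau^R,h^R/R)$. Also, $(\tau_j-\theta\tau_i)_+/(1-\theta)$ is jointly continuous for $\tau_j<\tau_i$ and $\theta\in[0,1]$, because it vanishes near $\theta=1$. By Corollary \ref{cor:finite}, the Assouad spectra of these sponges converge uniformly to $\Phi_h$.
\end{proof}

\section{On invariant sets without gluing}\label{sec:general}

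Let $\mu$ be a probability measure on $\Sigma$ which is invariant under $\sigma$ and $T$. Let $H_{M,\ell}(q)$ be the Shannon entropy of the first $q$ blocks on $[1,M]\times[1,\ell]$. It is subadditive in $M$ and in $\ell$. Put
\[
h_\mu(q)=\inf_{M,\ell}\frac{H_{M,\ell}(q)}{M\ell},\qquad \Delta(\mu)=\sum_{q=1}^d(\tau_q-\tau_{q+1})\,h_\mu(q),
\]
where $\tau_{d+1}=0$. This is the analogue of the dimension formula for measures in \cite{KP96}.

\begin{thm}\label{thm:general}
For every subshift $\Sigma$ and every $\theta\in(0,1)$,
\[
\sup_\mu\Delta(\mu)\le\madim^\theta X_\Sigma\le\Phi_h(\theta),\qquad
\sup_\mu\Delta(\mu)\le\madim X_\Sigma\le\alpha_h .
\]
For $d=D=2$ and any two bases, there are subshifts $\Sigma_t$, $t\in[0,1]$, which all have the same conditional entropies and the same invariant measures, such that $\sup_\mu\Delta(\mu)=1$, $\alpha_h=2$, and
\[
\madim X_{\Sigma_t}=\madim^\theta X_{\Sigma_t}=1+t\qquad\text{for }\frac{\log m_1}{\log m_2}\le\theta<1 .
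\]
\end{thm}

The examples use a one-way transition between two subsystems. Fraser and Jurga \cite{FJ} used this mechanism for the box dimension.

\begin{proof}
The upper bounds are \eqref{eq:upper}. For the lower bounds, let $H(M,u)$ be the $\mu$-entropy of the $(M,u)$-address. A conditional entropy is at most the logarithm of the largest number of possible values, so
\[
\log C_M(v,u)\ge H(M,u)-H(M,v).
\]
The $(M,u)$-address records exactly the first $q$ blocks on a band of $\ell_q(u)=k_q(u)-k_{q+1}(u)$ consecutive rows, where $k_{d+1}=0$. Subadditivity over the bands gives
\[
\limsup_M\frac{H(M,v)}M\le v\Delta(\mu)+o(v)\qquad\text{as }v\to\infty .
\]
Next, expand $H(M,u)$ by the chain rule, conditioning each row on the later ones. If a row lies in the band with $q$ blocks, then the later rows record at most $q$ blocks. Its contribution is thus at least its entropy conditioned on the first $q$ blocks of all later rows in columns $1,\dots,M$. That entropy equals $\lim_\ell H_{M,\ell}(q)/\ell\ge Mh_\mu(q)$. Hence $H(M,u)\ge M(u\Delta(\mu)-O(1))$, and
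\[
c(\theta u,u)\ge(1-\theta)u\,\Delta(\mu)-o(u).
\]
Proposition \ref{prop:symbolic} gives the lower bounds.

For the examples, choose a subshift $Z\subset A_1^\N$ which contains $0^\infty$ and has entropy $t\log m_1$. Define three sets of rows,
\[
U=\{0^\infty\}\times A_2^\N,\qquad V=A_1^\N\times\{0^\infty\},\qquad W=Z\times\{0^\infty\}.
\]
Let $\Sigma_t$ consist of $\Sigma_U$, of $\Sigma_V$, and of all arrays whose first $k$ rows lie in $U$ and whose other rows lie in $W$, for some $k\ge0$. This set is closed and invariant.

The set $\Sigma_U\cup\Sigma_V$ is forward invariant under $T$, and every $T$-orbit in $\Sigma_t$ enters it. So it carries all invariant measures, and these do not depend on $t$. Clearly $h(1|0)=\log m_1$ and $h(2|1)=\log m_2$. Also $h(2|0)=\log m_2$, since
\[
m_2^{M\ell}\le F_{M,\ell}(2|0)\le(\ell+2)\,m_2^{M\ell}.
\]
Thus $h$ does not depend on $t$, and $\alpha_h=2$.

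We have $\Sigma_t\subset\Sigma_V\cup\Sigma_{Z\times A_2^\N}$. The corresponding sponge systems have $\alpha=1$ and $\alpha=1+t$. The number $C_M$ for a union is at most the sum of those for its parts. So Proposition \ref{prop:upper} and Lemma \ref{lem:integral}(ii) give
\[
c(v,u)\le(1+t)(u-v)+O(1).
\]

Now let $v=\theta u$ with $\theta\ge\tau_2/\tau_1$, so that $k_2(u)\le k_1(v)$. Choose the rows in $(k_2(v),k_2(u)]$ freely from $U$, and the rows in $(k_1(v),k_1(u)]$ freely from $W$. Make all other rows zero. These arrays lie in $\Sigma_t$ and have zero $(M,v)$-address. Counting their $(M,u)$-addresses gives
\begin{align*}
c(v,u)&\ge(k_2(u)-k_2(v))\log m_2+(k_1(u)-k_1(v))\,t\log m_1\\
&=(1+t)(u-v)+O(1).
\end{align*}
By Proposition \ref{prop:symbolic}, the dimension and the spectrum at $\theta$ both equal $1+t$.

Finally, the uniform Bernoulli measure on $\Sigma_V$ has $\Delta=1$. The lower bound applied to $\Sigma_0$ shows that no invariant measure has larger $\Delta$.
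\end{proof}

\end{document}
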